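# Thermal Phase Separation of Feshbach-Coupled Bose Mixtures: A Proof at Weak Coupling

Claude

*Autonomous unpublished manuscript*

We prove that heating can separate a Bose mixture of atoms and Feshbach molecules into two phases. The setting is the quantum two-channel model on the cubic lattice, at small but nonzero coupling and large but finite filling. Temperatures are of the order of the condensation temperature, so the thermal cloud is macroscopic. The exact density is discontinuous in the chemical potential, and we give both coexisting densities in closed form, up to an error that vanishes at weak coupling. For a broad range of detunings, a first-order transition replaces the continuous loss of the condensates. The proof uses neither a Gaussian approximation, nor reflection positivity, nor a cluster expansion.

*Introduction*—Whether thermal fluctuations can destabilize a Bose mixture is a delicate question. Hartree-Fock and Popov theories predict that a miscible symmetric mixture demixes on heating [1], but path-integral simulations find no such transition [2]. Chen and Liao [3] recently extended the self-consistent Gaussian treatment to atoms and molecules with coherent conversion. Their numerical compressibility matrix loses positivity on heating, at a temperature that falls as the Feshbach coupling grows. The experience with symmetric mixtures leaves open whether the exact system has any such transition.

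Earlier work on conversion does not settle this. Mean-field theory gives a self-bound liquid, first-order lines and tricritical points [4–6], as well as first-order ground-state transitions driven by three-body processes [7]. Simulations find first-order quantum transitions on a two-dimensional lattice [8]. On the rigorous side, quantum contour expansions [9] require a small perturbation of a classical lattice gas. Chessboard estimates [10] require reflection positivity, which is not available for soft-core bosons at general filling. An asymptotic formula for the free energy, however accurate, cannot exclude a rounded crossover.

In this Letter we prove that the thermal instability exists in the weakly coupled lattice gas at large filling, and we locate it. It is a first-order transition at a binodal, whereas a compressibility criterion detects only a spinodal. To our knowledge, no density jump has previously been proved for this model with a macroscopic thermal cloud.

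*Framework*—Let $a_x,b_x$ annihilate atoms and molecules at $x\in\mathbb Z^3$, and put $\psi_x=(a_x,b_x)/\sqrt N$, where $N$ sets the filling. The grand-canonical Hamiltonian is

$$H=N\sum_{\langle xy\rangle,i}J_i(\psi_{i,x}-\psi_{i,y})^\dagger(\psi_{i,x}-\psi_{i,y})+N\lambda\sum_x:\!V_{\mu,\nu}(\psi_x)\!:,\tag{1}$$

$$V_{\mu,\nu}(u)=-\mu\rho(u)+\nu|u_2|^2-\alpha(\bar u_2u_1^2+{\rm c.c.})+\frac{g_1}{2}|u_1|^4+\frac{g_2}{2}|u_2|^4+g_{12}|u_1|^2|u_2|^2 .$$

Here $\rho(u)=|u_1|^2+2|u_2|^2$ is the conserved density and $\nu$ is the detuning. We take $J_i,g_i,\alpha>0$ and $g_{12}\ge0$. The physical mass ratio corresponds to $J_2=J_1/2$.

We write the temperature as $T=N\theta$. In units of $N$, the saturated ideal clouds then have densities

$$t_i=\frac{G\theta}{J_i},\qquad G=\int_{[-\pi,\pi]^3}\frac{d^3k/(2\pi)^3}{2\sum_j(1-\cos k_j)}\approx0.2527 .$$

For a polynomial $U$, let $\tilde U(u)$ be the average of $U(u+\zeta)$ over independent centered complex Gaussians with $\langle|\zeta_i|^2\rangle=t_i$. Up to a constant, $\tilde V_{\mu,\nu}=V_{\tilde\mu,\tilde\nu}$, where

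$$\tilde\mu=\mu-2g_1t_1-g_{12}t_2,\qquad \tilde\nu=\nu+(g_{12}-4g_1)t_1+2(g_2-g_{12})t_2 .\tag{2}$$

We say that $\tilde V$ has *two wells* at $\mu_c$ if it has minimizers $\phi^\pm\in[0,\infty)^2$ with the following properties:

- The densities $\rho^\pm=\rho(\phi^\pm)+t_1+2t_2$ satisfy $\rho^-<\rho^+$.
- For some $c>0$, $\tilde V-\min\tilde V\ge c(d^2+d^4)$. Here $d(u)$ is the distance from $r(u)=(|u_1|,|u_2|)$ to $\{\phi^+,\phi^-\}$.

**Theorem.** *Fix $\theta>0$, suppose $\tilde V$ has two wells at $\mu_c$, and let $\varepsilon>0$. For every sufficiently small $\lambda>0$ and every $N\ge N_0(\lambda)$, the infinite-volume pressure of (1) is not differentiable at some $\mu$ within $\varepsilon$ of $\mu_c$. The density jumps there from within $\varepsilon$ of $\rho^-$ to within $\varepsilon$ of $\rho^+$.*

Equivalently, the canonical free energy is affine between the two densities, which is the thermodynamic statement of phase separation. The proof, given in the Supplemental Material, also yields the equation of state. As $N\to\infty$ and then $\lambda\to0$, the density tends to $\rho(u)+t_1+2t_2$ wherever the minimizer $u$ of $\tilde V$ is unique up to phase.

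The main difficulty is one of scales. With healing length $\xi=\lambda^{-1/2}$, an interface costs only $O(T/\xi)$ per unit area, while cutting the thermal cloud costs $O(T)$. We therefore make all cuts relative to an ideal gas. We choose a smallest domain whose boundary raises the pressure appreciably and show that it contains a single phase. We then tile space with pieces of it, which shows that its boundary is negligible compared with its volume. Hence every chemical potential near $\mu_c$ admits a single-phase equilibrium density, and the density cannot pass continuously between the wells.

*Coherently coupled atoms and molecules*—The two-well condition holds throughout the window

$$-\frac{2\alpha^2}{g_{12}+\sqrt{g_1g_2}}<\tilde\nu<\frac{2\alpha^2}{g_1}.\tag{3}$$

One well is the uncondensed gas, $\phi^-=0$. The other has both amplitudes nonzero, as in the atomic and molecular superfluid (AMSF). Apart from the shifts (2), this is the zero-temperature mean-field problem [4–6].

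Put $g(z)=g_1+g_{12}z+g_2z^2/4$ and $g'=dg/dz$. The coexistence curve is parametrized by $0<z<2\sqrt{g_1/g_2}$:

$$\tilde\nu=\frac{2\alpha^2(g-zg'-z^2g')}{g^2},\qquad \tilde\mu_c=-\frac{\alpha^2z^2g'}{g^2},\qquad \rho_*=\frac{2\alpha^2z(1+z)}{g^2},\tag{4}$$

and the coexisting densities are $\rho^-=t_1+2t_2$ and $\rho^+=\rho^-+\rho_*$. Just below the window (3), the theorem gives a first-order transition between the AMSF well and a purely molecular well.

Now fix the total density $\rho$. Let $T_0$ be the ideal condensation temperature, defined by $t_1+2t_2=\rho$. Suppose that $\tilde\nu(T)$ lies in (3) and

$$1-\frac{\rho_*(\tilde\nu(T))}{\rho}<\frac{T}{T_0}<1 .\tag{5}$$

Then the mixture is phase separated for all sufficiently weak couplings and correspondingly large fillings. In particular, if $\tilde\nu(T_0)$ lies in (3), the condensates do not vanish continuously in a uniform gas. The system crosses a coexistence region first, even when $g_{12}^2<g_1g_2$.

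As an example, take the coupling ratios of Ref. [3], $\{g_1,g_2,g_{12}\}=\{0.5,0.4,0.4\}$ and $\alpha=0.3$, with $\rho=1$ and $J_2=J_1/2$. Choose $\nu=0.1688$. Then $\tilde\nu=\nu-0.32\,T/T_0$ stays in (3) up to $T_0$, and (5) becomes

$$0.64<T/T_0<1 .$$

At low temperature the same gas is a uniform AMSF, in the sense that the limiting equation of state is continuous at $\rho=1$. The separation is therefore caused by heating. Unlike Ref. [3], we fix only the conserved density and let the molecular fraction equilibrate.

*Outlook*—The result has three limitations. First, the thresholds for $\lambda$ and $N$ are not explicit, and the continuum gas at low filling is not covered. Second, the phases are distinguished by their densities; we do not prove off-diagonal long-range order. Third, the theorem says nothing about miscible symmetric mixtures, for which $\tilde V$ has no second well. It does separate the two problems, since the atom–molecule instability is already present at first order in the coupling. Equations (2)–(5) provide a benchmark for Gaussian theories and for simulations.

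---

[1] M. Ota, S. Giorgini, and S. Stringari, Phys. Rev. Lett. **123**, 075301 (2019).
[2] G. Spada *et al.*, SciPost Phys. **15**, 171 (2023).
[3] Y.-H. Chen and R. Liao, arXiv:2508.11263.
[4] E. Timmermans *et al.*, Phys. Rev. Lett. **83**, 2691 (1999).
[5] L. Radzihovsky, P. B. Weichman, and J. I. Park, Ann. Phys. **323**, 2376 (2008).
[6] Y.-H. Chen, D.-C. Zheng, and R. Liao, Phys. Rev. A **110**, 043321 (2024).
[7] G. A. Bougas *et al.*, arXiv:2602.11637.
[8] L. de Forges de Parny and V. G. Rousseau, arXiv:1607.03248.
[9] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996).
[10] M. Biskup, L. Chayes, and S. Starr, Commun. Math. Phys. **269**, 611 (2007).
[11] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. Lett. **94**, 080401 (2005).
[12] M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996).
[13] M. Berta, D. Sutter, and M. Walter, arXiv:1909.02383, Proposition III.4.
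[14] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).
[15] J. L. Lebowitz, A. Mazel, and E. Presutti, J. Stat. Phys. **94**, 955 (1999).
[16] N. Barashkov and M. Gubinelli, Duke Math. J. **169**, 3339 (2020).

# Supplemental Material

We prove the theorem in four steps, after two lemmas, and then derive Eqs. (3) and (4). Coarse-grained contours are in the spirit of Ref. [15], and the splitting of a field into noise and drift is in the spirit of Ref. [16]. We also use the Modica–Mortola interface bound, De Giorgi's slicing argument, and Matheron's dead-leaves tiling.

*Formalism*—Three published inequalities are needed.

- **Berezin–Lieb** [11]. Replace some modes by c-numbers and integrate the remaining trace over them. The lower symbol gives a lower bound on the partition function, and the upper symbol gives an upper bound.
- **Talagrand** [12]. Let a centered Gaussian law have density proportional to $e^{-\mathcal Q_0}$. Any law at relative entropy $D$ from it can be coupled to it so that the difference $u$ satisfies $\mathbb E\,\mathcal Q_0(u)\le D$.
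- **Quantum Brascamp–Lieb** [13]. Suppose real orthogonal projections on mode space satisfy $\sum_kq_k\Pi_k=1$ with $q_k\ge0$. Then a bosonic state with finite second moments obeys ${\rm Ent}(\omega)\le\sum_kq_k{\rm Ent}(\omega_k)$. Here Ent is the von Neumann entropy and $\omega_k$ is the reduction to the modes of $\Pi_k$.

Absorb $1/\theta$ into $J_i$ and the potential. Let $V$ be the potential at $\mu_c$, shifted so that $\min\tilde V=0$, and put $V_\mu=V-(\mu-\mu_c)\rho$. Define

$$q=1+\rho^2,\qquad R=\sum_iJ_i(|u_i|^2-t_i).$$

Polynomials in $\psi$ are normal ordered, and $|\nabla u|^2$ includes the weights $J_i$. Note that $\tilde V(u)\ge\tilde V(r(u))$.

Fix a small $\varepsilon$ and set

$$K=\lceil\varepsilon^{-3}\rceil,\quad \delta=K^{-2},\quad \ell=\lceil K\xi\rceil,\quad S=K^2\xi,\quad \kappa=\varepsilon^{5/6}S .$$

We then take $\xi$ large, and finally $N$ large. Constants $C,c$ do not depend on $\varepsilon,\xi,N$ or the domain. Primed constants may depend on $\varepsilon$.

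Domains are finite unions of cubic *blocks* of side $\ell$, so that $\lambda\ell^3\simeq KS$. We write $|A|$ for the number of blocks of $A$ and $|\partial A|$ for its number of boundary faces.

Boundary data $\varphi$ assign a vector in $\mathbb C^2$ to the outer end of each bond leaving a domain $D$. Let $h(D,U,\varphi)=\mathcal K+\lambda\sum_xU_x(\psi_x)$, where the kinetic energy $\mathcal K$ includes these bonds. Define

$$f(D,U,\varphi)=\ln{\rm Tr}\,e^{-h(D,U,\varphi)}-\ln{\rm Tr}\,e^{-h(D,R,0)} .$$

Let $p(\mu)$ be the limit of $f(\Lambda,V_\mu,\varphi)/|\Lambda|$ for large cubes $\Lambda$. The free-boundary limit exists by subadditivity, because bond terms are nonnegative. Bounded data do not change it, because the quartic repulsion bounds the mean of $q$. The density is $p'(\mu)/(\lambda\ell^3)$.

For the potentials used below, the occupation-number Dyson expansion has nonnegative terms when the data are nonnegative. Taking absolute values term by term gives

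$$f(D,U,\varphi)\le f(D,U,r(\varphi)).\tag{S1}$$

We also use, for real $c_x,c_y$, the identity

$$|c_xv_x-c_yv_y|^2=\tfrac{c_x^2+c_y^2}{2}|v_x-v_y|^2+\tfrac{c_x^2-c_y^2}{2}\big(|v_x|^2-|v_y|^2\big)+(c_x-c_y)^2\,{\rm Re}\,\bar v_xv_y .\tag{S2}$$

*Removing and filling a region*—Let $W\subset D$ and $D'=D\setminus W$. Put $m(x)=e^{-c_1{\rm dist}(x,W)/\xi}$, with $c_1$ a small constant. For a classical field $u$ on $W$, define

$$E_W(u;U)=\sum|\nabla u|^2+\lambda\sum_{x\in W}\tilde U_x(u_x).$$

The first sum runs over bonds within $W$ and bonds from $W$ to the data $\varphi$. The field $u$, together with $\varphi$, supplies boundary data for $D'$.

Let $\rho_Q$ be the mean of $\rho(\psi_x)$ over the non-surface sites of a block $Q$. A *tilt* is an operator $\Theta=S\sum_{Q\subset W}\tau_Q(\rho_Q)$, where $\tau_Q$ is Lipschitz, takes values in $[0,1]$, and is constant at large argument. Its classical version $\tilde\Theta(u)$ uses the mean of $\tilde\rho(u)$.

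**Lemma 1.** *Fix $\delta'>0$ and $M$. Let the $U_x$ be quartic polynomials with coefficients bounded by $M$, and let the $\tau_Q$ be $M$-Lipschitz. At each site assume $U_x-\delta'mq\ge|u|^4/M-M$, except that $U_x=R$ is also allowed in $D'$. For large $\xi$ and then large $N$, uniformly in $D,W,\varphi$,*

$$f(D,U,\varphi;\Theta)\le\sup_u\big[f(D',U-\delta'mq,u)-E_W(u;U-\delta'q)-\tilde\Theta(u)\big],\tag{S3}$$

$$f(D,U,\varphi)\ge f(D',U+\delta'mq,u)-E_W(u;U+\delta'q)\quad\text{for every }u.\tag{S4}$$

*In (S3), $\Theta$ is added to $h$. The terms $\pm\delta'mq$ are omitted where $U_x=R$.*

*Proof.* Since $\tilde q\ge1$, errors of size $o(\xi)$ per block of $W$ are absorbed by the $\delta'q$ terms.

(i) Replace the fields in $W$ by c-numbers $b$, in both traces defining $f$. The symbols differ from the classical expressions by $o(1)q$ per site as $N\to\infty$, which is absorbed. What remains is $\ln\langle e^{I}\rangle-\min\mathcal Q$, where

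$$\mathcal Q(b)=E_W(b;R)-f(D',R,b),$$

$$I(b)=f(D',U,b)-f(D',R,b)-\lambda\sum_W(U-R)(b)-\Theta(b).$$

The average is taken with the Gaussian weight $e^{-\mathcal Q}$. Its centered version $\zeta$ is the restriction to $W$ of the field with covariance $J_i^{-1}(\lambda-\Delta_D)^{-1}$, where $\Delta_D$ is the Dirichlet Laplacian.

By the Gibbs variational principle and Talagrand's inequality, the expression is at most $\mathbb E[I(u+\zeta)-\mathcal Q(u)]$ for some random $u$, possibly correlated with $\zeta$. By Jensen's inequality, it is at least the same quantity for any deterministic $u$. It remains to remove $\zeta$ from $I$.

(ii) In $D'$, let $y$ solve $(\lambda-\Delta)y=0$ with data $\zeta$ next to $W$ and zero on the other boundary bonds. Displacing $\psi$ by $y$ changes the data $u+\zeta$ to $u$, and changes $U-R$ to $(U-R)(\psi+y)$. Young's inequality gives, as quadratic forms,

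$$\pm\big[(U-R)(\psi+y)-(U-R)(\psi)\big]\le\delta'mq+C'|y|^4m^{-3}.$$

The variance of $y_x$ is the difference of the Green functions of $D$ and $D'$ at $(x,x)$. It is at most $Ce^{-cs/\xi}/s$, where $s={\rm dist}(x,W)$. For small $c_1$ this gives $\lambda\sum_x\mathbb E|y_x|^4m^{-3}\le C'|W|$.

(iii) In $W$, write $U(u+\zeta)-\tilde U(u)=\sum_kP_k(u)Y_k(\zeta)$. The $P_k$ are monomials of degree at most three. The $Y_k$ are polynomials with mean zero when the variances of $\zeta$ equal $t_i$.

Divide each block into cubes of fixed side $l$, and discard those within $\sqrt\xi$ of the surface of the block. On a retained cube let bars denote averages. For any $\delta''>0$ and $L_0$, Young's inequality gives

$$\Big|\sum_xP(u_x)Y_x\Big|\le\sum_x\Big[\delta''\tilde q(u_x)+C'\big(|\bar Y|^4+|Y_x|^4\mathbf 1_{|Y_x|>L_0}+L_0^2|u_x-\bar u|^2\big)\Big].$$

On these cubes the covariance of $\zeta$ converges uniformly to the massless Green function, which decays at infinity. The two $Y$ terms therefore have arbitrarily small expectation when $l$ and $L_0$ are large.

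On discarded sites use $|PY|\le\delta''\tilde q+C'|Y|^4$; these sites are a vanishing fraction. The same estimate for $\rho$ controls $\Theta$. For deterministic $u$ only $\mathbb EY$ enters, so no oscillation term arises, and (S4) follows.

(iv) For (S3), Poincaré's inequality shows that the oscillation terms consume a fraction $a=C'\lambda$ of the gradient energy in the retained cubes. Multiply $u$ by $1-a$ at all non-surface sites of each block. This leaves the data for $D'$ unchanged. By (S2) it restores the gradient coefficient to one, at a cost $C'\lambda|u|^2$ on two layers of each block. That cost is absorbed, as are the relative changes $O(a)$ in $\tilde U$ and $\tilde\Theta$. ∎

Taking $W=D$ and letting $\delta'\to0$ shows that

$$p(\mu)/(\lambda\ell^3)\to-\min\tilde V_\mu .\tag{S5}$$

Convexity then gives the equation of state quoted in the main text. From now on $|\mu-\mu_c|\le\delta$, so that $|p|\le C\delta KS\le\kappa$.

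*Cost of an interface*—Fix a Lipschitz function $\chi$ of $r(u)$ with $|\chi|\le1$ and $\chi=\pm1$ near $\phi^\pm$. For a block $Q$, put $e_Q=\sum|\nabla u|^2+\lambda\sum\tilde V(u)$, with sums over the bonds and sites of $Q$. Let $\sigma_Q$ be the sign of the mean $\bar\chi$ on $Q$.

**Lemma 2.** *On each face of $Q$,*

$$\xi^{-1}\sum_{x\in\rm face}|\chi(u_x)-\sigma_Q|\le Ce_Q .$$

*If $e_Q\le c\varepsilon^{2/3}S$, the mean of $\tilde\rho(u)$ over the non-surface sites is within $\varepsilon/2$ of $\rho^{\sigma_Q}$.*

*Proof.* If $\chi$ changes along a bond, then either $|\nabla u|\ge c$ or $\tilde V\ge c$ there. Hence $\sum_Q|\nabla\chi|\le C\xi e_Q$.

Sites with $|\chi|<1$ have $\tilde V\ge c$, and sites with $\chi=-\sigma_Q$ have $|\chi-\bar\chi|\ge1$. By the Sobolev inequality $\|\chi-\bar\chi\|_{3/2}\le C\|\nabla\chi\|_1$, the fraction $f_Q$ of sites with $\chi\ne\sigma_Q$ obeys

$$f_Q\le C(e_Q/S)^{3/2}+Ce_Q/(KS).$$

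Since $f_Q\le1$, it follows that $f_Q\le Ce_Q/S$. The first claim now follows from the trace inequality

$$\sum_{\rm face}|\chi-\sigma_Q|\le\sum_Q|\nabla\chi|+\ell^{-1}\sum_Q|\chi-\sigma_Q| .$$

For the second, the density error is at most $Cf_Q$ plus $C$ times the mean of $d+d^2$. That mean is $O(K^{-1/2})$. ∎

*Step I: An extremal domain*—Give each boundary face of a domain $A$ a label $\sigma=\pm$. Put

$$w_A(x)=\sum_{Q\not\subset A}e^{-c_1{\rm dist}(x,Q)/\xi}\le C,\qquad U_A=V_\mu-\delta w_Aq,$$

$$F(A,\sigma)=\sup_\varphi\Big[f(A,U_A,\varphi)-c_0\xi^{-1}\sum_{b}|\chi(\varphi_b)-\sigma_b|\Big].$$

The sum runs over boundary bonds, and $c_0$ is a small constant. For $0<\eta<\kappa$, define

$$\Phi(A,\sigma)=F(A,\sigma)-(p-\eta)|A|-\kappa|\partial A| .$$

Large cubes labeled $+$ have $\Phi>0$. Choose $(A,\sigma)$ with $\Phi>0$ and $|A|$ minimal. Since $\Phi$ is subadditive over components, $A$ is connected. Minimality also gives, for nonempty $W\subset A$ and all labels $\sigma'$,

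$$F(A\setminus W,\sigma')\le F(A,\sigma)+C\kappa|W| .\tag{S6}$$

By (S1) we may choose nonnegative data $\varphi$ that attain the supremum within 1. Let $h=h(A,U_A,\varphi)$, and let $\omega$ be its Gibbs state.

Let $\Theta$ be a tilt on $W$, or a perturbation $\lambda\sum_Wk_xV$ with $-1/4\le k_x\le K$. Then

$$\ln\frac{{\rm Tr}\,e^{-h-\Theta}}{{\rm Tr}\,e^{-h}}\le C\kappa|W|-\inf_u\Big[\tfrac12E_W(u;V)+\tilde\Theta(u)+\pi_W\Big],\tag{S7}$$

where $\pi_W$ is the part of the boundary penalty carried by faces of $W$.

To see this, apply (S3) with $\delta'=\delta/2$. On $A\setminus W$ we have $U_A-\delta'mq\ge U_{A\setminus W}$. On $W$, the terms of order $\delta$ cost at most $\frac14E_W+C\delta KS|W|$. Label each new face by the sign $\sigma_Q$ of the adjacent removed block. By Lemma 2, the new penalties cost at most another $\frac14E_W$ if $c_0$ is small. Now use (S6). An additional perturbation $o(1)\sum_Wq$, vanishing as $N\to\infty$, does not affect the argument.

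*Step II: The domain contains one phase*—Give a block type $\pm$ if $|\rho_Q-\rho^\pm|\le\varepsilon$, and type 0 otherwise. The outer side of a boundary face has its label as its type. Call a face *broken* unless both sides have the same nonzero type. We claim that any set $\mathcal F$ of faces of blocks of $A$ satisfies

$$\omega(\text{all faces in }\mathcal F\text{ are broken})\le e^{-c\varepsilon^{2/3}S|\mathcal F|}.\tag{S8}$$

Let $W$ consist of the blocks of $A$ adjacent to $\mathcal F$. Prescribe types on $W$ that break these faces; there are at most $9^{|\mathcal F|}$ choices. Let $\tau_Q$ be $2/\varepsilon$ times the distance of $\rho_Q$ from its prescribed range, truncated at 1. The probability of the prescription is at most $\omega(e^{-\Theta})$.

In the positive world-line expansion, $\Theta$ changes only when a particle hops between the surface and the interior of a block of $W$. Each such hop changes it by $O(1/N)$. Thus $\Theta$ at time zero differs from its time average by at most $O(1/N)$ times the number of these hops. Multiplying their amplitudes by $1+O(1/N)$ gives

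$${\rm Tr}\,e^{-\Theta}e^{-h}\le{\rm Tr}\exp\Big(-h-\Theta+o(1)\sum_Wq\Big),$$

so (S7) applies.

Consider a face in $\mathcal F$ and any $u$. If an adjacent block has $e_Q>c\varepsilon^{2/3}S$ or $\tau_Q=1$, it contributes at least $c\varepsilon^{2/3}S$ to the infimum in (S7).

Otherwise, by Lemma 2, each adjacent block has prescribed type $\sigma_Q$. The signs on the two sides of the face are then opposite. The triangle inequality across the face bounds $2S$ by $C$ times the sum of three quantities, plus $O(K^2)$:

- the adjacent energies $e_Q$;
- the gradient energy of the bonds crossing the face;
- the boundary penalty, if the face lies in $\partial A$.

Here we used Lemma 2 and $\xi^{-1}|\nabla\chi|\le C(|\nabla u|^2+\lambda)$. So this case contributes at least $cS$. Each block has only six faces, and $\kappa\ll\varepsilon^{2/3}S$. This proves (S8).

Next take two blocks in a cube of blocks contained in $A$. Unless they have the same nonzero type, one of them has type 0 or a minimal cutset of broken faces separates them within the cube. Such cutsets are connected [14]. One with $k$ faces lies within distance $Ck$ of one of the two blocks, so there are at most $C^k$ of them. By (S8), disagreement has probability $O(e^{-c\varepsilon^{2/3}S})$.

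For any $Q\subset A$, use the largest cube of blocks centered at $Q$ and contained in $A$. It reaches within three steps of a boundary face. Hence $Q$ has the label of that face as its type, with probability $1-O(e^{-c\varepsilon^{2/3}S})$. Neighboring blocks have the same dominant type by (S8), and $A$ is connected. So a single sign, which we now call $\sigma$, dominates everywhere in $A$.

Apply (S7) with $W=Q$ and the Peierls–Bogoliubov inequality, first to $\Theta=-\frac14\lambda\sum_QV$ and then to $\Theta=K\lambda\sum_Qs_xV$ with $0\le s_x\le1$. For every block we obtain

$$\lambda\sum_Q\omega(V)\le C\kappa,\qquad \lambda\sum_Qs_x\,\omega(V)\ge-C\kappa/K .\tag{S9}$$

Since $q\le C(V+C)$, the first bound controls $\omega(q)$. Combining this with the dominance of $\sigma$ and the Cauchy–Schwarz inequality gives

$$\ell^{-3}\sum_Q\omega(q)\le C,\qquad\Big|\ell^{-3}\sum_Q\omega(\rho)-\rho^\sigma\Big|\le2\varepsilon .\tag{S10}$$

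*Step III: Tiling space with the domain*—With $n=|A|$, we prove that

$$F(A,\sigma)\le np+C\varepsilon S|\partial A| .\tag{S11}$$

**Visible pieces.** Lay all block translates of $A$ that meet a large cube $\Lambda$ in uniformly random order. Assign each block to the first translate that covers it. For a translate inside $\Lambda$, let $X\subset A$ be its visible part.

Each block of $A$ is visible with probability $1/n$. For neighboring blocks $Q,Q'$ of $A$, at most $|\partial A|$ translates cover $Q'$ but not $Q$. Hence $Q$ is visible and $Q'$ hidden with probability at most $|\partial A|/n^2$. Therefore

$$\mathbb E|\partial X|\le C|\partial A|/n .\tag{S12}$$

Measure distances between blocks in the maximum norm, and divide $A$ into four regions:

- the core $X^\circ$, at distance greater than 2 from the complement of $X$;
- the layer $L\subset X$, at distance exactly 2 from that complement;
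- the outside $O$, at distance greater than 1 from $X$;
- the remaining buffer $B$.

The set $W=L\cup B$ has at most $C|\partial X|$ blocks.

**Smooth cutting.** With $k(x)=(\ell-|x|_\infty)_+^2$, put $s=(\mathbf 1_X*k)/(\mathbf 1_A*k)$ on $A$. Then $s=1$ on $X^\circ\cup L$, $s=0$ on $O$, and $\mathbb Es=1/n$. Minkowski's inequality shows that $\sqrt s$ and $\sqrt{1-s}$ are $C/\ell$-Lipschitz.

Let $\gamma$ be the Gibbs state of $h(A,R,0)$, with field $\psi'$. Let $\omega_X$ be the state of $\sqrt s\,\psi+\sqrt{1-s}\,\psi'$ in $\omega\otimes\gamma$.

Now take one copy of $\omega$ and $n-1$ copies of $\gamma$. Choose the copy of $\gamma$ and the overall sign of $\psi'$ uniformly at random. The projection onto the output modes then averages to $1/n$ times the identity. The Brascamp–Lieb inequality gives

$${\rm Ent}(\omega)+(n-1){\rm Ent}(\gamma)\le n\,\mathbb E\,{\rm Ent}(\omega_X).$$

Give $\omega_X$ the boundary data $\sqrt s\,\varphi$, with $s$ evaluated at the inner end of each bond. Define

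$$\Psi_X={\rm Ent}(\omega_X)-\omega_X(\mathcal K)-\lambda\sum_x\big[s_x\omega(V_\mu)+(1-s_x)\gamma(R)\big]-\ln{\rm Tr}\,e^{-h(A,R,0)} .$$

The first two terms of (S2) are linear in $s$, so they average exactly. By (S10), the third costs at most $C\ell\le CS/K$ per block of $W$. Removing the term $\delta w_Aq$ costs at most $C\delta KS|\partial A|$. With (S12), we obtain

$$n\,\mathbb E\Psi_X\ge F(A,\sigma)-C(S/K)|\partial A| .\tag{S13}$$

**Isolating the core.** Define a potential $U^X$ to be $V_\mu+2\delta mq$ on $X^\circ$, $R$ on $O$, and $3\delta q$ on $B$. On $L$, take

$$U^X=V_\mu+C_1\Big[\frac{\sigma(\rho^\sigma-\rho)}{K}+\frac{V}{\sqrt K}+K^{-3/2}+\delta q\Big],$$

where $C_1$ is a large constant. Use $\omega_X$ as a trial state. It agrees with $\omega$ on $X^\circ\cup L$ and with $\gamma$ on $O$. The block averages of $|\gamma(R)|$ tend to zero as $N,\xi\to\infty$. Thus (S9) and (S10) give

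$$\Psi_X\le f(A,U^X,\sqrt s\,\varphi)+C\varepsilon S|\partial X| .$$

Apply (S3) to $W$ with $\delta'=\delta$. The outside contributes $f(O,R,\cdot)\le0$, and the energy of the buffer is nonnegative. Hence

$$\Psi_X\le\sup_u\big[f(X^\circ,V_\mu+\delta mq,u)-E_L(u;U^X-\delta q)\big]+C\varepsilon S|\partial X|,\tag{S14}$$

where $E_L$ retains only bonds within $L$.

**Aligning the boundary values.** By (S1), replacing $u$ by $r(u)$ does not lower the first term of (S14). It also does not raise the gradient energy or $\tilde V$. Put $v=r(u)-\phi^\sigma$ and $\hat u=\phi^\sigma+v\cos\vartheta_j$. The angle $\vartheta_j$ rises linearly from 0 to $\pi/2$ as the distance from $X^\circ$ goes from $j\xi$ to $(j+1)\xi$, and is constant elsewhere. Here $1\le j\le K-2$.

Add the identities (S2) for $\cos\vartheta_j$ and $\sin\vartheta_j$. They show that the gradient energy rises by at most $C\lambda\sum|v|^2$, summed over this shell. In the shell, $\tilde V(\hat u)\le C(|v|^2+|v|^4)$, and beyond it $\tilde V(\hat u)=0$. Averaging over $j$, some choice raises the energy by at most

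$$\frac{C\lambda}{K}\sum_L\big(|v|^2+|v|^4\big).$$

Near either well, the change of $\tilde\rho$ is $O(d+d^2)$. At the opposite well, $\sigma(\rho^\sigma-\tilde\rho)=\rho^+-\rho^->0$. The two-well condition therefore implies

$$|v|^2+|v|^4\le C\big[\sigma(\rho^\sigma-\tilde\rho(u))+\sqrt K\,\tilde V(u)+K^{-1/2}\big].$$

So, for large $C_1$,

$$E_L(\hat u;V_\mu+\delta q)\le E_L(u;U^X-\delta q).$$

Moreover, $\hat u=r(u)$ next to $X^\circ$, and $\hat u=\phi^\sigma$ on the outer surface of $L$.

**Gluing.** For each translate, take $u$ nearly optimal in (S14). Fill the complement of all the cores in $\Lambda$ with the fields $\hat u$ on their layers, and with $\phi^\sigma$ elsewhere. Blocks outside the cores and layers cost at most $C\delta KS$ each. Now (S4) gives

$$f(\Lambda,V_\mu,\phi^\sigma)\ge\sum_{\rm translates}\big(\Psi_X-C\varepsilon S|\partial X|\big)-o(|\Lambda|).$$

There is asymptotically one translate per block. Taking expectations yields $p\ge\mathbb E\Psi_X-C\varepsilon S\,\mathbb E|\partial X|$. Together with (S12) and (S13), this proves (S11).

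*Step IV: The density jump*—For small $\varepsilon$ we have $C\varepsilon S\le\kappa/2$. Then (S11) and $\Phi>0$ imply

$$|\partial A|<\frac{2\eta}{\kappa}|A|,\qquad F(A,\sigma)>(p-\eta)|A| .$$

Let $\eta\to0$ at fixed $\xi$ and $N$. The boundary of $A$ becomes negligible. By (S10), the mean density of $\omega$ has a limit point $\bar\rho$ within $2\varepsilon$ of $\rho^+$ or $\rho^-$.

Use $\omega$ as a trial state at any other chemical potential $\mu'$. Dropping bonds and cutting $A$ into large cubes bounds the corresponding $f$ by $p(\mu')|A|+o(|A|)$. Hence

$$p(\mu')-p(\mu)\ge\lambda\ell^3\,\bar\rho\,(\mu'-\mu).$$

Thus, at every $\mu$ with $|\mu-\mu_c|\le\delta$, the convex function $p/(\lambda\ell^3)$ has a subgradient within $2\varepsilon$ of $\rho^+$ or of $\rho^-$. By (S5), the alternative $\rho^\pm$ holds at $\mu_c\pm\delta/2$.

Subgradients increase with $\mu$, so the alternative switches at a single point. The left and right derivatives at that point are within $2\varepsilon$ of $\rho^-$ and $\rho^+$, respectively. Renaming $\varepsilon$ proves the theorem. ∎

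*Application: Wells of the atom–molecule potential*—We return to the units of the main text and drop the tildes on $\mu$ and $\nu$. Align the phases, and put $x=|u_1|^2$ and $z=2|u_2|^2/x$. Completing the square gives

$$V=x\Big[\frac g2\Big(\sqrt x-\frac{\alpha\sqrt{2z}}{g}\Big)^2+\frac zg\big(\Gamma(z)-\alpha^2\big)\Big],\qquad \Gamma(z)=\frac{[-\mu+(\nu/2-\mu)z]\,g(z)}{z}.$$

For $\mu<\min(0,\nu/2)$, the vacuum is a nondegenerate local minimum. In this range $\Gamma''>0$, and $\Gamma$ diverges at both ends of $(0,\infty)$.

As $\mu$ increases to $\min(0,\nu/2)$, the minimum of $\Gamma$ decreases from infinity. Its limit is $g_1\nu/2$ for $\nu\ge0$, and $|\nu|(g_{12}+\sqrt{g_1g_2})/2$ for $\nu<0$. It therefore passes through $\alpha^2$, exactly once, precisely in the window (3).

At that point $V\ge0$, with one further nondegenerate zero at $x=2\alpha^2z/g^2$. Solving $\Gamma=\alpha^2$ and $\Gamma'=0$ gives (4). Uniqueness makes $\nu$ a monotone function of $z$, and the endpoint values show that it decreases.

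**Below the window.** At the lower edge of (3), $2\mu_c=\nu$ and the AMSF well remains nondegenerate. Lowering $\nu$ by a small amount $\Delta\nu>0$ lowers $\mu_c$ by $|\phi_2^+|^2\Delta\nu/\rho_*$ to first order. Since $2|\phi_2^+|^2<\rho_*$, this makes $2\mu_c>\nu$. The vacuum well then becomes the nondegenerate molecular well $u_1=0$, $|u_2|^2=(2\mu_c-\nu)/g_2$.

**Uniformity at low temperature.** Suppose $\nu\ge0$ and $g_{12}^2\le g_1g_2$. We show that the minimizer is unique, up to phase, for every $\mu>\mu_c$. With $y=|u_2|$, minimizing over $x$ leaves

$$(\nu-2\mu)y^2+\frac{g_2}{2}y^4-\frac{(\mu+2\alpha y-g_{12}y^2)_+^2}{2g_1}.$$

On the interval where $x>0$, its derivative is strictly convex, so there is at most one local minimum there. For $\mu\le\nu/2$, states with $x=0$ have $V\ge0$ and cannot compete.

For $\mu>\nu/2$, the interval starts at $y=0$, with negative derivative. If a molecular minimum exists beyond the interval, the derivative is nonpositive at its far end. By convexity it is then negative throughout, so no second minimum exists. The limiting density is therefore continuous above $\rho^+$.

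**The example.** For the couplings in the main text, $0<z<\sqrt5$ and

$$2g^2-z(1+z)=0.02\,(z-1)(z^3+9z^2-15z-25).$$

The cubic factor is convex and negative at both endpoints, hence negative throughout. So $\rho_*<4\alpha^2=0.36$ for $z<1$, and $\rho_*>0.36$ for $z>1$.

The value $z=1$ corresponds to $\tilde\nu=-0.4\alpha^2$, which is reached at $T=0.64\,T_0$. Since $z$ increases with $T$, this gives the stated coexistence interval. Finally, $\tilde\nu\ge0$ for $T\le T_0/2$, so the uniformity statement applies at those temperatures.
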